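# Non-uniform inflations and direct summands of truncated Toeplitz operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strouse, Timotin and Zarrabi proved that every inflation of a truncated Toeplitz operator (TTO) is unitarily equivalent to a TTO. We prove that if a TTO is a finite direct sum with at most one infinite-dimensional summand, then each summand may be given its own multiplicity, including zero. The restriction on dimensions is sharp. We also show that composition with an inner function is the only way to realize an inflation of an irreducible matrix as a TTO. As applications, we answer a question of Strouse, Timotin and Zarrabi, and we give explicit complex symmetric operators, in every dimension at least 6, that are not unitarily equivalent to direct sums of TTOs.

## 1. Introduction

For an inner function $\Theta$, let $K_\Theta=H^2\ominus\Theta H^2$. The *order* of $\Theta$ is $\dim K_\Theta$. For $\varphi\in L^2$, the TTO $A^\Theta_\varphi$ is the compression to $K_\Theta$ of multiplication by $\varphi$. Let $\mathcal T$ be the class of bounded operators unitarily equivalent to a TTO, including the operator on the zero space. Write $T^{(k)}$ for the direct sum of $k\in\{0,1,\dots,\infty\}$ copies of $T$. All Hilbert spaces are separable.

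Every $T\in\mathcal T$ is *complex symmetric*: $CTC=T^*$ for some conjugation $C$. On $K_\Theta$ one can take $Cf=\Theta\overline{zf}$ [S].

### Known results

Cima, Garcia, Ross and Wogen [CGRW] showed that $\mathcal T$ contains all normal operators, rank-one operators and $2\times2$ matrices. They asked which inflations and direct sums of TTOs belong to $\mathcal T$.

Strouse, Timotin and Zarrabi [STZ] showed that, for $B$ inner, $\omega(f\otimes h)=h\,(f\circ B)$ defines a unitary from $K_\Theta\otimes K_B$ onto $K_{\Theta\circ B}$. Their main theorem states that, under boundedness and finiteness hypotheses,
$$A^{\Theta\circ B}_{\psi(\varphi\circ B)}\,\omega=\omega\sum_j A^\Theta_{z^j\varphi}\otimes A^B_{\bar B^j\psi}.\tag{1}$$
For $\psi=1$ and any bounded $A^\Theta_\varphi$, the sum is $A^\Theta_\varphi\otimes I$. This gives their **inflation theorem**: if $T\in\mathcal T$, then $T^{(k)}\in\mathcal T$.

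Later, Garcia, Lutz and Timotin [GLT] proved that $\mathcal T$ contains all nilpotents of order two. Garcia and Ross [GR] asked whether every complex symmetric $n\times n$ matrix is unitarily equivalent to a direct sum of TTOs. This is true for $n\le3$ [GPR]. O'Loughlin [O] recently showed by a dimension count that it is false for $n\ge10$.

### New results

**Theorem A.** Suppose $T_0\oplus T_1\oplus\dots\oplus T_m\in\mathcal T$, where $T_1,\dots,T_m$ act on finite-dimensional spaces and $T_0$ is arbitrary. Then
$$T_0^{(k_0)}\oplus T_1^{(k_1)}\oplus\dots\oplus T_m^{(k_m)}\in\mathcal T\qquad\text{for all }k_0,\dots,k_m\in\{0,1,\dots,\infty\}.$$

The inflation theorem is the case of equal $k_j$. Since zero multiplicities are allowed, $\mathcal T$ is closed under restriction to reducing subspaces of finite dimension or finite codimension. In particular, the inflation theorem has a converse for matrices: if $T^{(k)}\in\mathcal T$ for one $k\in\{1,\dots,\infty\}$, then $T\in\mathcal T$. Theorem A also applies to each of the tensor sums in (1).

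The nonzero multiplicities come from a several-variable version of (1) with $\psi=1$. On $K_\Theta$ put
$$Sx=\frac{x-x(0)}z,\qquad cx=x(0),\qquad b=\frac{\Theta-\Theta(0)}z.$$
Given a decomposition $K_\Theta=\mathcal H_0\oplus\dots\oplus\mathcal H_m$ with projections $P_j$, let $Z(w)=\sum_j w_jP_j$. For $w\in\mathbb D^{m+1}$ and $x\in K_\Theta$ define
$$\hat x(w)=c\,(I-Z(w)S)^{-1}x,\qquad \hat\Theta(w)=\Theta(0)+c\,(I-Z(w)S)^{-1}Z(w)b.$$
On the diagonal these functions equal $x$ and $\Theta$. Recall that every bounded TTO has a symbol $f+\bar g$ with $f,g\in K_\Theta$.

**Theorem B.** Let $A=A^\Theta_{f+\bar g}$ be bounded, with $f,g\in K_\Theta$. Suppose each $\mathcal H_j$ reduces $A$, and $\dim\mathcal H_j<\infty$ for $j\ge1$. Let $B_0,\dots,B_m$ be inner functions vanishing at $0$. For almost every $\zeta\in\mathbb T^{m+1}$, the following holds with $\beta=(\zeta_0B_0,\dots,\zeta_mB_m)$.

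The function $\hat\Theta\circ\beta$ is inner, the map $\omega(x\otimes h)=h\,(\hat x\circ\beta)$ is a unitary from $\bigoplus_j\mathcal H_j\otimes K_{B_j}$ onto $K_{\hat\Theta\circ\beta}$, and
$$A^{\hat\Theta\circ\beta}_{\hat f\circ\beta+\overline{\hat g\circ\beta}}\;\omega=\omega\bigoplus_{j=0}^m\,(A|_{\mathcal H_j})\otimes I.$$

With two infinite-dimensional summands, nothing beyond the inflation theorem holds in general.

**Theorem C.** There are operators $T_+$ and $T_-$ such that $T_+^{(k)}\oplus T_-^{(l)}\in\mathcal T$ if and only if $k=l$.

The next result is a converse to the construction of [STZ].

**Theorem D.** Let $T$ be an irreducible $n\times n$ matrix, $n\ge2$, and let $1\le k\le\infty$. Suppose a TTO $A$ on $K_\Theta$ is unitarily equivalent to $T^{(k)}$. Then $\Theta=\theta\circ B$ and $A=A^{\theta\circ B}_{\varphi\circ B}$, where $\theta$ and $B$ are inner of orders $n$ and $k$, and $A^\theta_\varphi$ is unitarily equivalent to $T$.

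We give two applications.

**Corollary E.** Let $M$ be an irreducible matrix that is not a complex symmetric operator. No operator having $M$ as a direct summand is unitarily equivalent to a direct sum of TTOs. In particular, for every $6\le n\le\infty$, the operator
$$M\oplus M^t\oplus0_{n-6},\qquad M=\begin{pmatrix}0&1&0\\0&0&2\\0&0&0\end{pmatrix},$$
is complex symmetric but is not unitarily equivalent to a direct sum of TTOs.

This lowers the bound of [O] from 10 to 6, with explicit examples. Ours are reducible, whereas those of [O] are irreducible. The corollary excludes all the blocks $M\oplus M^t$ in the Garcia–Tener decomposition of complex symmetric matrices [GT]. We do not settle dimensions 4 and 5.

In [STZ, §4] it is shown that $A^B_\psi\otimes R\in\mathcal T$ when $A^B_\psi$ is a bounded analytic TTO and $R$ is non-normal of rank one. The authors ask what happens for self-adjoint $R$. The conclusion can fail.

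**Corollary F.** For $1\le k\le\infty$, we have $A^{z^3}_z\oplus0_k\notin\mathcal T$. Hence $A^{z^3}_z\otimes R\notin\mathcal T$ whenever $R$ is self-adjoint of rank one on a space of dimension at least 2.

The formula for $\hat\Theta$ is a transfer function realization in the sense of Agler [A]. Restrictions to boundary slices were studied for canonical Agler decompositions by Bickel and Knese [BK]. Here the decomposition is prescribed, and we initially have information only on the diagonal of the polydisc. The main step, Proposition 3, transfers that information to almost every slice.

## 2. A coordinate-free criterion

For a vector $f$, write $f^*=\langle\cdot,f\rangle$. For a bounded functional $c$, write $c^*$ for its representing vector and $fc$ for the operator $x\mapsto(cx)f$. Integrals over tori use normalized Haar measure.

A *pair* $(S,c)$ on $\mathcal H$ consists of an operator and a functional with $S^*S+c^*c=I$. Its *output map* is $(Ox)(z)=c(I-zS)^{-1}x$. Telescoping gives
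$$\|Ox\|_{H^2}^2=\sum_{k\ge0}|cS^kx|^2=\|x\|^2-\lim_k\|S^kx\|^2.\tag{2}$$
Thus $O$ is a contraction, and it preserves the norm exactly on the closed subspace
$$\mathcal E(S)=\{x:S^kx\to0\}.$$
Call the pair *stable* if $\mathcal E(S)=\mathcal H$. Call it a *model pair* if, in addition, $S$ is Fredholm of index zero.

The *canonical pair* on $K_\Theta$, defined in the introduction, satisfies
$$SS^*=I-bb^*,\qquad S(\ker c)=b^\perp,\qquad b=Cc^*,\qquad CSC=S^*;$$
see [S, §2]. It is therefore a model pair.

**Lemma 1.** The output map of a model pair is a unitary onto some $K_\Theta$, and it carries the pair to the canonical pair. If $(b,d)\in\mathcal H\oplus\mathbb C$ is a unit vector orthogonal to all vectors $(Sx,cx)$, one may take $\Theta=d+zOb$.

*Proof.* The map $O$ is an isometry intertwining $S$ with the backward shift. Its range is not $H^2$, where the backward shift has index 1. By Beurling's theorem the range is some $K_\Theta$.

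The map $(y,t)\mapsto t+zOy$ is a unitary from $\mathcal H\oplus\mathbb C$ onto $\mathbb C\oplus zK_\Theta=K_\Theta\oplus\mathbb C\Theta$. It sends $(Sx,cx)$ to $Ox$, so it sends $(b,d)$ to a unimodular multiple of $\Theta$. ∎

For the canonical pair, $(b,\Theta(0))$ is such a unit vector.

Sarason proved [S, §4] that a bounded operator $A$ on $K_\Theta$ equals $A^\Theta_{f+\bar g}$, with $f,g\in K_\Theta$, if and only if
$$A-S^*AS=fc+c^*g^*.\tag{3}$$
Say that a pair is *adapted* to $A$ if
$$\langle ASx,Sx\rangle=\langle Ax,x\rangle\qquad(x\in\ker c).$$
By polarization, this is equivalent to (3) holding for some $f,g$. Together with Lemma 1, this gives the following criterion.

**Lemma 2.** An operator belongs to $\mathcal T$ if and only if it has an adapted model pair. The output map of such a pair carries the operator to a TTO.

## 3. Slicing a model pair

Let $(S,c)$ be a model pair on $\mathcal H=\mathcal M\oplus\mathcal N$. Assume that $\mathcal M\ne0$ and that **at least one of $\mathcal M,\mathcal N$ is finite-dimensional**. Let $P,Q$ be the projections onto $\mathcal M,\mathcal N$. For $z\in\mathbb D$ define
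$$\alpha(z)=PS(I-zQS)^{-1}|_{\mathcal M},\qquad\gamma(z)=c(I-zQS)^{-1}|_{\mathcal M}.$$
For $x\in\mathcal M$, put $u=(I-zQS)^{-1}x$ and $\eta=QSu\in\mathcal N$. Then
$$u=x+z\eta,\qquad Su=\alpha(z)x+\eta,\qquad cu=\gamma(z)x.\tag{4}$$
Since $\|u\|^2=\|Su\|^2+|cu|^2$, we get
$$\|x\|^2-\|\alpha(z)x\|^2-|\gamma(z)x|^2=(1-|z|^2)\|\eta\|^2.\tag{5}$$
Also $(I-(zQ+wP)S)u=x-w\alpha(z)x$, so
$$c\,(I-(zQ+wP)S)^{-1}|_{\mathcal M}=\gamma(z)(I-w\alpha(z))^{-1}\qquad(z,w\in\mathbb D).\tag{6}$$

The functions $\alpha,\gamma$ have radial limits in norm almost everywhere. If $\dim\mathcal M<\infty$, this follows from (5) and Fatou's theorem. If $\dim\mathcal N<\infty$, then $QS$ has finite rank, so $I-zQS$ is invertible for all but finitely many $z\in\mathbb C$.

**Proposition 3.** Put $S_\zeta=(Q+\zeta P)S$. For almost every $\zeta\in\mathbb T$:

(a) $(\alpha(\zeta),\gamma(\zeta))$ is a model pair on $\mathcal M$.

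(b) $(S_\zeta,c)$ is a model pair on $\mathcal H$.

(c) If $(S,c)$ is adapted to $A$ and $\mathcal M$ reduces $A$, then $(\alpha(\zeta),\gamma(\zeta))$ is adapted to $A|_{\mathcal M}$.

*Proof.* Each $(S_\zeta,c)$ is a pair of index zero. By (6), its output map satisfies
$$(O_\zeta x)(z)=\sum_{k\ge0}\zeta^kz^k\gamma(z)\alpha(z)^kx\qquad(x\in\mathcal M).$$
Parseval's identity in $\zeta$ and monotone convergence give
$$\int\|O_\zeta x\|^2\,d\zeta=\sum_k\|\gamma\alpha^kx\|_{H^2}^2=\int\sum_k|\gamma(\zeta)\alpha(\zeta)^kx|^2\,d\zeta\qquad(x\in\mathcal M).\tag{7}$$

*Step 1: (a) when $n=\dim\mathcal M<\infty$.* Put $o(z)=\gamma(z)(I-z\alpha(z))^{-1}$. By (6), $o(z)x=(Ox)(z)$. Since $O$ is isometric, summing over an orthonormal basis of $\mathcal M$ gives
$$\lim_{r\to1}\int\|o(r\zeta)\|^2\,d\zeta=n.\tag{8}$$

We use an elementary inequality. Let $a$ be a square matrix and $g$ a functional with $\Delta=I-a^*a-g^*g\ge0$. For $|z|<1$ and $R=(I-za)^{-1}$, we have $R+R^*-I=R^*(I-|z|^2a^*a)R$ and $RR^*\ge I/4$. Hence
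$$\operatorname{Re}\operatorname{tr}(2R-I)\ \ge\ \|gR\|^2+\tfrac14\operatorname{tr}\Delta.\tag{9}$$

First apply (9) to $(\alpha(z),\gamma(z))$. The left side is harmonic in $z$ and equals $n$ at $0$. Averaging over circles and using (8) gives $\int\operatorname{tr}\Delta(r\zeta)\,d\zeta\to0$. So $(\alpha(\zeta),\gamma(\zeta))$ is a pair for almost every $\zeta$.

To prove stability, define $\Gamma(z):\mathcal M\to\mathbb C^n$ by
$$\Gamma(z)x=(\gamma(z)\alpha(z)^kx)_{k=0}^{n-1}.$$
Let $\rho$ be its maximal rank in $\mathbb D$. This rank is attained outside a discrete set $D$. The space $\mathcal K(z)=\ker\Gamma(z)$ lies in $\ker\gamma(z)$, and it is $\alpha(z)$-invariant by the Cayley–Hamilton theorem.

For $z\notin D$, let $a(z)$ be the compression of $\alpha(z)$ to $\mathcal K(z)^\perp$, and let $g(z)$ be the restriction of $\gamma(z)$ to that space. Then $a^*a+g^*g\le I$ and $\|g(I-za)^{-1}\|=\|o(z)\|$. Put
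$$F(z)=\operatorname{tr}\big(2(I-za(z))^{-1}-I\big).$$
This function is holomorphic off $D$, because $a(z)$ is similar to the operator induced by $\alpha(z)$ on $\mathcal M/\mathcal K(z)$, and $\mathcal K(z)$ locally has a holomorphic basis. Moreover,
$$|F(z)-\rho|\le\frac{2\rho|z|}{1-|z|}.$$
Thus $F$ extends holomorphically to $\mathbb D$, with $F(0)=\rho$. By (9), $\|o(z)\|^2\le\operatorname{Re}F(z)$. Averaging and using (8) gives $n\le\rho$.

Consequently $\det\Gamma$ is a nonzero bounded holomorphic function, so $\Gamma(\zeta)$ is invertible for almost every $\zeta$. Fix such a $\zeta$. If $\alpha(\zeta)x=\lambda x$ with $|\lambda|=1$, then $\gamma(\zeta)x=0$. Hence $\Gamma(\zeta)x=0$ and $x=0$. So $\alpha(\zeta)$ has spectral radius less than 1, which proves (a).

*Step 2: (b) when $\dim\mathcal M<\infty$.* By Step 1 and (2), the right side of (7) is $\|x\|^2$. Each $O_\zeta$ is a contraction, so $\mathcal M\subset\mathcal E(S_\zeta)$ for almost every $\zeta$. Fix such a $\zeta$. The range of $S_\zeta-S$ lies in $\mathcal M$. Hence, for every $y\in\mathcal H$,
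$$S_\zeta^ky-S^ky=\sum_{i=0}^{k-1}S_\zeta^i(S_\zeta-S)S^{k-1-i}y\in\mathcal E(S_\zeta).$$
It follows that $\lim_l\|S_\zeta^ly\|\le\|S^ky\|$ for every $k$. The right side tends to zero, which proves (b).

*Step 3: (a) and (b) when $\dim\mathcal N<\infty$.* Since $S_\zeta=\zeta(P+\bar\zeta Q)S$, statement (b) follows from Step 2 with $\mathcal M$ and $\mathcal N$ exchanged.

For all but finitely many $\zeta$, identity (5) holds at $z=\zeta$, so $(\alpha(\zeta),\gamma(\zeta))$ is a pair. It has index zero because $\alpha(\zeta)\oplus0$ is a finite-rank perturbation of $S$. By (b), the left side of (7) is $\|x\|^2$. By (2), each $x\in\mathcal M$ therefore belongs to $\mathcal E(\alpha(\zeta))$ for almost every $\zeta$. Applying this to a countable dense set proves (a).

*Step 4: (c).* Let $z\in\mathbb D$ and $x\in\ker\gamma(z)$. The vector $u$ in (4) lies in $\ker c$, so $\langle ASu,Su\rangle=\langle Au,u\rangle$. Since $\mathcal M$ reduces $A$, this reads
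$$\langle Ax,x\rangle-\langle A\alpha(z)x,\alpha(z)x\rangle=(1-|z|^2)\langle A\eta,\eta\rangle.$$
By (5),
$$|\langle Ax,x\rangle-\langle A\alpha(z)x,\alpha(z)x\rangle|\le\|A\|\,\big(\|x\|^2-\|\alpha(z)x\|^2\big).\tag{10}$$
Take $\zeta$ satisfying (a). Stability implies $\gamma(\zeta)\ne0$. Hence every $x\in\ker\gamma(\zeta)$ is a limit, as $r\to1$, of vectors $x_r\in\ker\gamma(r\zeta)$. Apply (10) to $x_r$ at $z=r\zeta$. The right side tends to $\|A\|\,|\gamma(\zeta)x|^2=0$, which proves (c). ∎

## 4. Proofs of Theorems A and B

*Proof of Theorem B.* Let $\mathcal H'=\bigoplus_j\mathcal H_j\otimes K_{B_j}$ and $A'=\bigoplus_j(A|_{\mathcal H_j})\otimes I$. We construct a pair adapted to $A'$ whose output map is $\omega$, and then prove that it is stable.

*The pair.* Fix $\zeta\in\mathbb T^{m+1}$. For $x\in\mathcal H_j$ and $h\in K_{B_j}$, define
$$Jx=x\otimes1,\qquad J'x=x\otimes\frac{\beta_j}z,\qquad V(x\otimes h)=x\otimes\frac{h-h(0)}z.$$
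Because $B_j(0)=0$, the maps $J,J':K_\Theta\to\mathcal H'$ are isometries, and
$$V^*V=I-JJ^*,\qquad VV^*=I-J'J'^*.$$
Put
$$S'=V+J'SJ^*,\qquad c'=cJ^*.$$
The operator $S'$ is the direct sum of a unitary $(\operatorname{ran}J)^\perp\to(\operatorname{ran}J')^\perp$ and a copy of $S$. So $(S',c')$ is a pair of index zero, and $(J'b,\Theta(0))$ is a unit vector orthogonal to all $(S'y,c'y)$.

The operator $A'$ commutes with $V$, and $A'J=JA$ and $A'J'=J'A$. Using (3), we obtain
$$A'-S'^*A'S'=J(A-S^*AS)J^*=(Jf)c'+c'^*(Jg)^*.\tag{11}$$

*The output map.* The operator $E(z)=J^*(I-zV)^{-1}$ sends $x\otimes h$ to $h(z)x$. Hence $zE(z)J'=Z(\beta(z))$ and
$$E(z)(I-zS')=\big(I-Z(\beta(z))S\big)J^*.$$
Therefore
$$c'(I-zS')^{-1}=c\,\big(I-Z(\beta(z))S\big)^{-1}E(z).\tag{12}$$
So the output map of $(S',c')$ is $\omega$. In particular, $\omega$ is a contraction for every $\zeta$, and
$$\omega Jf=\hat f\circ\beta,\qquad\omega Jg=\hat g\circ\beta,\qquad\Theta(0)+z\,\omega J'b=\hat\Theta\circ\beta.\tag{13}$$

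*Stability.* Apply Proposition 3(b) successively to $P_1,\dots,P_m$, and then multiply by a unimodular scalar. By Fubini's theorem, $(Z(\zeta)S,c)$ is stable for almost every $\zeta\in\mathbb T^{m+1}$. (The set of such $\zeta$ is Borel, by separability.) The output map of this pair sends $x$ to $z\mapsto\hat x(z\zeta)$. Write $\hat x(w)=\sum_\nu a_\nu w^\nu$. Integrating (2) over $\zeta$ gives
$$\sum_\nu|a_\nu|^2=\|x\|^2.$$

Now let $x\in\mathcal H_j$, $h\in K_{B_j}$ and $r<1$. Parseval's identity in $\zeta$ gives
$$\int_{\mathbb T^{m+1}}\|\omega(x\otimes h)\|^2\,d\zeta\ \ge\ \int_{\mathbb T}|h(r\xi)|^2\sum_\nu|a_\nu|^2\prod_{i=0}^m|B_i(r\xi)|^{2\nu_i}\,d\xi.$$
By Fatou's lemma, the lower limit of the right side as $r\to1$ is at least $\|h\|^2\|x\|^2$. Since $\omega$ is contractive, $x\otimes h\in\mathcal E(S')$ for almost every $\zeta$. Countably many such tensors span a dense subspace of $\mathcal H'$. Thus $(S',c')$ is a model pair for almost every $\zeta$.

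The theorem now follows from Lemma 1, (3), (11) and (13). ∎

*Proof of Theorem A.* We may assume that the operator to be realized acts on a nonzero space. Let $\mathcal M$ be the sum of the spaces of those $T_j$ with $k_j\ne0$, and let $\mathcal N=\mathcal M^\perp$. One of these two spaces is finite-dimensional. By Lemma 2 and Proposition 3(a),(c),
$$\bigoplus_{k_j\ne0}T_j\in\mathcal T.$$
Apply Theorem B to this operator, with $B_j$ of order $k_j$. ∎

## 5. Proof of Theorem C

We use a periodic, two-sided analogue of the Clark-basis matrices of [CRW]. Fix $0<\varepsilon<1$. For $n\in\mathbb Z$, let $t_n=\varepsilon^{-2n}$, and let $r_n\in\{0,1,2\}$ be the residue of $n$ modulo 3. On $\ell^2(\mathbb Z)$ define $X=\operatorname{diag}(r_n)$ and
$$Y_{nn}=0,\qquad Y_{mn}=\frac{(r_m-r_n)\sqrt{t_mt_n}}{t_m-t_n}=\frac{r_m-r_n}{\varepsilon^{n-m}-\varepsilon^{m-n}}\quad(m\ne n).$$
The matrix $Y$ is real and symmetric. Its entries decay exponentially away from the diagonal, so it is bounded. Let $A=X+iY$.

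*The operator $A$ belongs to $\mathcal T$.* Put
$$u_n=\frac{t_n-i}{t_n+i},\qquad U=\operatorname{diag}(u_n),\qquad v_n=\frac{\sqrt{t_n}}{t_n-i}.$$
Then $v\in\ell^2$ and $(1-\bar u_mu_n)Y_{mn}=2i(r_m-r_n)v_m\bar v_n$. Thus
$$X-U^*XU=0,\qquad Y-U^*YU=2i\big((Xv)v^*-v(Xv)^*\big).$$
So $c=v^*/\|v\|$ and $S=U(I-c^*c)$ form a pair of index zero adapted to $A$. Its output map is
$$(Ox)(z)=\frac{c(I-zU)^{-1}x}{c(I-zU)^{-1}c^*}.$$
The $u_n$ are distinct and the $v_n$ are nonzero. So we may identify $\ell^2$ with $L^2(\sigma)$, where $\sigma=\|v\|^{-2}\sum|v_n|^2\delta_{\bar u_n}$, by sending $x$ to the function $p(\bar u_n)=\|v\|x_n/v_n$. Then $O$ becomes the normalized Cauchy transform
$$p\longmapsto\int\frac{p(\xi)\,d\sigma(\xi)}{1-z\bar\xi}\Big/\int\frac{d\sigma(\xi)}{1-z\bar\xi}.$$
By Clark's theorem [C], this transform is an isometry from $L^2(\sigma)$ into $H^2$ for every singular probability measure $\sigma$. Hence the pair is stable and $A\in\mathcal T$.

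*The two summands.* Let $E_0,E_1,E_2$ be the spectral projections of $X$, which are real polynomials in $X$. Put
$$W=E_0YE_2YE_1YE_0,\qquad L=\frac{W-W^*}{2i}.$$
As $\varepsilon\to0$, the operator $Y/\varepsilon$ converges in norm to the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $r_{n+1}-r_n$. So on $\ell^2(3\mathbb Z)$, the operator $W/\varepsilon^3$ converges to $-2$ times the bilateral shift. Fix $\varepsilon$ small enough that $L\ne0$.

Both $X$ and $Y$ commute with translation by 3. The Fourier transform identifies $\ell^2(\mathbb Z)$ with $L^2(\mathbb T,\mathbb C^3)$, and $A$ with multiplication by a matrix function. It identifies $L$ with multiplication by $\operatorname{diag}(\lambda,0,0)$, where $\lambda$ is real-valued, real-analytic and not identically zero. Since $W$ has real entries, $\lambda(\bar\xi)=-\lambda(\xi)$.

Let $T_\pm$ be the restriction of $A$ to the functions supported on $\{\pm\lambda>0\}$. Then $A=T_+\oplus T_-$. By the inflation theorem, $T_+^{(k)}\oplus T_-^{(k)}\in\mathcal T$ for all $k$.

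*Unequal multiplicities.* Suppose $D=T_+^{(k)}\oplus T_-^{(l)}\in\mathcal T$, and let $C$ be a conjugation with $CDC=D^*$. Form $W_D$ and $L_D$ from the real and imaginary parts of $D$, using the same polynomials as above. The conjugation commutes with those real and imaginary parts, hence with $W_D$ and $W_D^*$. Since it is antilinear, $CL_DC=-L_D$.

Thus $L_D$ and $-L_D$ have the same spectral multiplicity function. For $0<s<\max\lambda$, the number $N(s)=\#\lambda^{-1}(s)$ is finite and positive. For almost every such $s$, the multiplicity of $L_D$ is $kN(s)$ at $s$ and $lN(s)$ at $-s$. Hence $k=l$. ∎

In particular, $T=T_+^{(2)}\oplus T_-$ is not in $\mathcal T$, although $T^{(\infty)}$ is. So the converse of the inflation theorem does not extend from matrices to all operators.

## 6. Proof of Theorem D

Identify $K_\Theta$ with $\mathbb C^n\otimes\mathcal F$, where $\dim\mathcal F=k$, so that $A=T\otimes I$. Let $S,c,b$ be the canonical objects of $K_\Theta$.

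By Theorem A, $T\in\mathcal T$. So $T$ is complex symmetric, and we may choose the basis so that $T=T^t$. Any conjugation $C'$ with $C'TC'=T^*$ is then a scalar multiple of entrywise conjugation, because the product of the two is a unitary commuting with the irreducible matrix $T$.

*Step 1: $c$ and $b$ are elementary tensors.* For $e\in\mathcal F$, let $\ell_e(z)$ be the row vector $x\mapsto(x\otimes e)(z)$. For $e\ne0$, apply Proposition 3 to $\mathcal M=\mathbb C^n\otimes e$. By (6), for almost every $\zeta$,
$$\ell_e(\zeta)x=\gamma(\zeta)(I-\zeta\alpha(\zeta))^{-1}(x\otimes e).$$
This is evaluation at $\zeta$ in the finite-dimensional model space of $(\alpha(\zeta),\gamma(\zeta))$, on which $T$ is a TTO. The conjugation of that model space preserves the functions vanishing at $\zeta$. So $\ker\ell_e(\zeta)$ is invariant under entrywise conjugation. In other words, $\ell_e(\zeta)$ is a complex multiple of a real vector.

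Apply this to $e$, $e'$, $e+e'$ and $e+ie'$. A linear combination of two independent real vectors, with nonzero coefficients, is a multiple of a real vector only if the ratio of the coefficients is real. Hence $\ell_e(\zeta)$ and $\ell_{e'}(\zeta)$ are linearly dependent almost everywhere. Their $2\times2$ minors belong to $H^1$, so these minors vanish at $0$ as well.

Thus $c=c_1\otimes e_0^*$ for some unit vector $e_0$.

The conjugation $C$ of $K_\Theta$ differs from a tensor product of conjugations by a unitary commuting with $T\otimes I$. Such a unitary acts only on the second factor. So $C$ preserves elementary tensors, and $b=Cc^*=b_1\otimes e_1$ for some unit vector $e_1$.

*Step 2: the form of $S$.* We use the following fact, proved by the argument of [CLR] for rank-one commutators:

> If $[Y,T]$ and $[Y,T^*]$ have ranges in the same line $\mathbb Cp$, then the matrix $Y$ is scalar.

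To see this, subtract an eigenvalue so that $Y$ is singular. If $p\in\operatorname{ran}Y$, then $\operatorname{ran}Y$ reduces $T$. Otherwise $\ker Y$ reduces $T$. In either case irreducibility gives $Y=0$.

The canonical pair is adapted to $A$ and $A^*$. Since $S^*S=I$ on $\ker c$ and $S(\ker c)=b^\perp$, both $[S,A]$ and $[S,A^*]$ map $\ker c$ into $\mathbb Cb$. Define the matrices $S_{e',e}$ by
$$\langle S_{e',e}x,y\rangle=\langle S(x\otimes e),y\otimes e'\rangle.$$
If $e\perp e_0$, the fact applies to $S_{e',e}$ with $p=b_1$. If $e'\perp e_1$, it applies to $S_{e',e}^*$ with $p=c_1^*$. So all these matrices are scalar, and
$$S=S_1\otimes e_1e_0^*+I\otimes V,$$
where $S_1=S_{e_1,e_0}$ and $V$ is a bounded operator on $\mathcal F$ with $\langle Ve_0,e_1\rangle=0$.

The matrix $S_1$ is not scalar, because $I-S^*S$ has rank one and $n\ge2$. For $e\perp e_0$, the $(e_0,e)$ block of $S^*S=I-c^*c$ reads
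$$\langle Ve,e_1\rangle S_1^*+\langle Ve,Ve_0\rangle I=0.$$
Hence $V^*e_1=0$. In the same way, $SS^*=I-bb^*$ gives $Ve_0=0$. Thus $S(x\otimes e_0)=S_1x\otimes e_1$.

It follows that $(S_1,c_1)$ is a pair adapted to $T$, and that $(b_1,\Theta(0))$ is a unit vector orthogonal to all $(S_1x,c_1x)$.

*Step 3: the composition.* Let $O_1$ be the output map of $(S_1,c_1)$, and put
$$h_e(z)=e_0^*(I-zV)^{-1}e,\qquad B=zh_{e_1}.$$
The operator $V$ is a contraction, since $I\otimes V=S(I\otimes(I-e_0e_0^*))$. So these functions are holomorphic in $\mathbb D$. The computation leading to (12) gives, near $z=0$,
$$(x\otimes e)(z)=h_e(z)\,(O_1x)(B(z)).\tag{14}$$
In particular, $O_1$ and $e\mapsto h_e$ are injective. So $S_1$ has no unimodular eigenvalue and is stable. By Lemmas 1 and 2, $O_1$ carries $T$ to some $A^\theta_\varphi$, where $\theta=\Theta(0)+zO_1b_1$ is a Blaschke product of degree $n$.

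Applying (14) to $b$ gives $\Theta=\theta\circ B$ near $0$, and hence in $\mathbb D$. Since $\theta$ is a finite Blaschke product, $B$ is inner. So (14) holds throughout $\mathbb D$.

The reproducing kernel of $K_\Theta$ is $(1-\Theta(z)\overline{\Theta(w)})/(1-z\bar w)$, and similarly for $K_\theta$. Comparing kernels in (14) shows that the space $\{h_e\}$, normed by $\|e\|$, has kernel $(1-B(z)\overline{B(w)})/(1-z\bar w)$. So $e\mapsto h_e$ is a unitary onto $K_B$, and $B$ has order $k$. Finally, (14) and (1) with $\psi=1$ give $A=A^{\theta\circ B}_{\varphi\circ B}$. ∎

## 7. Proofs of the corollaries

*Proof of Corollary E.* Suppose $M$ is a direct summand of $\bigoplus_iA_i$, where each $A_i$ is a TTO. The components $V_i$ of the inclusion map satisfy $A_iV_i=V_iM$ and $A_i^*V_i=V_iM^*$. By irreducibility each $V_i^*V_i$ is scalar, and at least one is nonzero. So $M$ is unitarily equivalent to a direct summand of a single $A_i$. By Theorem A, $M\in\mathcal T$. Hence $M$ is complex symmetric, a contradiction.

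For the displayed matrix, $M^*M=\operatorname{diag}(0,1,4)$. Its reducing subspaces are therefore coordinate subspaces, and no nontrivial coordinate subspace reduces it. A conjugation with $CMC=M^*$ would map $\ker M=\mathbb Ce_1$ onto $\ker M^*=\mathbb Ce_3$. This would force $1=\|M^*e_1\|=\|Me_3\|=2$. On the other hand, $M\oplus M^t$ is complex symmetric for the conjugation $(x,y)\mapsto(\bar y,\bar x)$. ∎

*Proof of Corollary F.* By Theorem A it suffices to treat $k=1$. Suppose $A$ is a TTO on $K_\Theta$ that is unitarily equivalent to $N\oplus0_1$, where $N=A^{z^3}_z$. Then $K_\Theta$ consists of the polynomials of degree at most 3 divided by a fixed polynomial with no zeros in $\overline{\mathbb D}$. Let $p$ span the zero summand, and choose $\zeta\in\mathbb T$ with $p(\zeta)\ne0$.

For $t\in\mathbb C$, the operator $A_t=A+tA^*$ is a TTO with $A_tp=A_t^*p=0$. Since $\ker(N+tN^*)=\mathbb C(z^2-t)$, the spaces $\ker A_t$ are two-dimensional and pairwise distinct.

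The functions in $K_\Theta$ vanishing at $\zeta$ are the functions $(z-\zeta)h$ with $h,zh\in K_\Theta$. Choose a nonzero $(z-\zeta)u\in\ker A_t$. On $\mathbb T$ we have $\overline{z-\zeta}=-\bar\zeta\bar z(z-\zeta)$. So for every such $h$,
$$\langle A_tu,(z-\zeta)h\rangle=-\bar\zeta\,\langle A_t((z-\zeta)u),zh\rangle=0.$$
Also $\langle A_tu,p\rangle=0$. Hence $A_tu=0$, and $\ker A_t=\operatorname{span}\{u,zu\}$.

This kernel contains $p$, so the numerator of $u$ divides the numerator of $p$. That leaves only finitely many possibilities for $\ker A_t$, a contradiction.

Finally, if $R$ is self-adjoint of rank one on a space of dimension at least 2, then $N\otimes R$ is unitarily equivalent to a nonzero multiple of $N\oplus0_k$ with $k\ge3$. ∎
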